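# The mean cover-and-return time of a random walk on a random tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous conjectured in 1991 that simple random walk on a uniform random tree with $n$ vertices needs on average $(6\sqrt{2\pi}+o(1))n^{3/2}$ steps to visit every vertex and return to its starting point. We show that the conjecture is false and that the correct constant is $4\sqrt{2\pi}$. We find the constant for every critical Galton–Watson tree with finite variance, also in an i.i.d. elliptic environment. The proof writes the occupation times along the branches as Brownian local times, which leads to a differential equation with an explicit solution. We also show that finite variance suffices for the convergence of all moments of the rescaled cover time.

## 1. Introduction

Let $\xi$ be a random variable with values in $\{0,1,2,\dots\}$, mean one and variance $\sigma^2\in(0,\infty)$. Let $T$ be the Galton–Watson tree with offspring $\xi$ and root $\rho$, and let $T_n$ be $T$ conditioned to have $n$ vertices. Throughout, $n$ runs through the integers for which this conditioning makes sense.

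A simple random walk starts at $\rho$. Its *cover time* $\mathcal C(T_n)$ is the number of steps needed to visit all vertices. Its *cover-and-return time* $\mathcal C^+(T_n)$ is the time of the first visit to $\rho$ after that. If $\xi$ is Poisson distributed, then $\sigma=1$ and $T_n$ has the shape of a uniform random tree on $\{1,\dots,n\}$ rooted at $1$. For this case, Aldous (1991a) gave a heuristic argument for the following statement.

**Conjecture.** *For the uniform random tree, $\mathbb E[\mathcal C^+(T_n)]\sim6\sqrt{2\pi}\,n^{3/2}$.*

The strongest results in this direction are due to Andriopoulos, Croydon, Margarint and Ménard (2024); see their Corollaries 1.3–1.5 and Example 1.

**ACMM1.** *The variables $\sigma n^{-3/2}\mathcal C(T_n)$ and $\sigma n^{-3/2}\mathcal C^+(T_n)$ converge in distribution to the cover time $\tau_{\rm cov}$ and the cover-and-return time $\tau^+_{\rm cov}$ of Brownian motion on the Brownian continuum random tree, respectively.*

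**ACMM2.** *If $\xi$ has a finite exponential moment, then all moments converge as well.*

**Remarks.** (1) In Aldous (1991b), the conjecture takes the form $\mathbb E[\tau^+_{\rm cov}]=6\sqrt{2\pi}$. ACMM2 shows that a limiting constant exists, but does not give its value. This is Problem 4 of Andriopoulos *et al.* (2024). Their Problem 3 is to remove the exponential moment from ACMM2.

(2) Ding, Lee and Peres (2012) determine the cover time of any graph up to a bounded factor. The sharp version for trees in Ding (2014) requires hitting times to be negligible compared with the cover time. On $T_n$, both have order $n^{3/2}$.

Our tool comes from the study of random scenery. Franke and Saigo (2010) control additive functionals of a birth–death process in a random environment through an exact formula for its occupation times (their Proposition 2). The formula rests on the time change of Stone (1963) and Kawazu and Kesten (1984). We state it for a finite segment, to which one passes by deleting the time spent outside the segment.

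**FS.** *Consider a birth–death process on $\{0,\dots,k\}$, started at $0$, which crosses the edge $\{j-1,j\}$ at rate $\lambda_j$ in both directions. Put $S(j):=\sum_{i\le j}\lambda_i^{-1}$. Let $B$ be Brownian motion with generator $d^2/dy^2$, started at $0$ and reflected at both ends of $[0,S(k)]$. Let $L(t,y)$ be its occupation density and let $V(t):=\sum_jL(t,S(j))$. Then $S^{-1}(B(V^{-1}(t)))$ is a version of the birth–death process, and its occupation time at $j$ up to time $t$ equals $L(V^{-1}(t),S(j))$.*

We apply FS along the branches of the tree. It allows a random environment at no extra cost. We therefore attach to the edges i.i.d. copies $\lambda_e$ of a variable $\lambda$, independently of the tree, and assume that
$$K^{-1}\le\lambda\le K\qquad\text{and}\qquad\mathbb E[\lambda^{-1}]=1$$
for some constant $K$. The second condition is only a normalization.

Let $\{X(t);t\ge0\}$ start at $\rho$ and cross each adjacent edge $e$ at rate $\lambda_e$. From now on, $\mathcal C$ and $\mathcal C^+$ count the jumps of $X$, so that $\lambda\equiv1$ gives simple random walk. We denote by $\Lambda$ the time which $X$ spends at the root before it has visited all vertices. The symbols $\mathbb P$ and $\mathbb E$ average over the tree, the environment and the walk.

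**Theorem 1.** *As $n\to\infty$,*
$$\mathbb E[\mathcal C^+(T_n)]\sim\frac{4\sqrt{2\pi}}{\sigma}\,\mathbb E[\lambda]\,n^{3/2}.$$
*In particular, simple random walk on the uniform random tree satisfies $\mathbb E[\mathcal C^+(T_n)]\sim4\sqrt{2\pi}\,n^{3/2}$, and the conjecture is false.*

We deduce this from a limit theorem for $\Lambda$. For $\theta\ge0$, consider the problem
$$yU''(y)=\tfrac12U(y)^2-\theta,\qquad\max\{4/y,\sqrt{2\theta}\}\le U(y)\le4/y+\sqrt{2\theta},\qquad y>0.\tag{1}$$
We will see that it has exactly one solution $U_\theta$. Note that $U_0(y)=4/y$.

**Theorem 2.** *The variables $\sigma\Lambda(T_n)/\sqrt n$ converge in distribution, and with all moments, to a variable $\Lambda_*$. Its law is determined by*
$$\int_0^\infty e^{-\theta t}\,\mathbb P\big(\sqrt t\,\Lambda_*>y\big)\frac{dt}{\sqrt{2\pi t^3}}=U_\theta(y)-\sqrt{2\theta},\qquad\theta\ge0,\ y>0,\tag{2}$$
*and $\mathbb E[\Lambda_*]=2\sqrt{2\pi}$.*

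The proofs of these theorems use neither ACMM1 nor ACMM2. Combining our estimates with ACMM1 answers the two problems mentioned above.

**Corollary 1.** *Let $\lambda\equiv1$. For every $\xi$ as above, all moments of $\sigma n^{-3/2}\mathcal C(T_n)$ and $\sigma n^{-3/2}\mathcal C^+(T_n)$ converge to those of $\tau_{\rm cov}$ and $\tau_{\rm cov}^+$. Moreover, $\mathbb E[\tau^+_{\rm cov}]=4\sqrt{2\pi}$.*

**Remarks.** (1) The mean height of the uniform random tree is asymptotic to $\sqrt{2\pi n}$ (Rényi and Szekeres (1967)). Covering and returning thus takes, on average, twice as long as a commute between the root and a farthest vertex. It also follows that $2\sqrt{2\pi}\le\mathbb E[\tau_{\rm cov}]\le4\sqrt{2\pi}$. We do not determine this last mean.

(2) The plan of passing through a recursion for the unconditioned tree is due to Aldous (1991a). Ray–Knight descriptions of local times on trees are used by Ding (2014) and by Andriopoulos *et al.* (2024). The latter paper also uses differential equations for Brownian snakes, following Le Gall (1999), and (1) is an equation of that kind. Our passage from a recursion to a differential equation resembles the treatment of critical branching random walk in Lalley and Shao (2015).

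We write $|T|$ for the number of vertices, $H(T)$ for the height, and $T^v$ for the subtree formed by $v$ and its descendants. Let $G$ be the generating function of $\xi$, let $d$ be the greatest common divisor of its possible values, and let $W_m$ be a sum of $m$ independent copies of $\xi$. Positive constants $c,C$ may depend on $K$ and on the law of $\xi$, and may change from line to line. We use the following known estimates:
$$p_n:=\mathbb P(|T|=n)=\frac{\mathbb P(W_n=n-1)}n\sim\frac{d}{\sigma\sqrt{2\pi}\,n^{3/2}}\quad(n\equiv1\bmod d),\qquad\sup_j\mathbb P(W_m=j)\le\frac C{\sqrt{m+1}},\tag{3}$$
$$\mathbb P(H(T)\ge k)\sim\frac2{\sigma^2k},\tag{4}$$
$$\mathbb P(H(T_n)\ge k)\le Ce^{-ck^2/n}.\tag{5}$$
Here (3) combines the formula of Dwass (1969) with the local central limit theorem. For (4), see Kesten, Ney and Spitzer (1966), and for (5), see Addario-Berry, Devroye and Janson (2013). All three need only finite variance.

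## 2. The occupation times

This section leads to Corollary 2, which describes the joint tail of $\Lambda(T)$ and $|T|$ for the unconditioned tree. We first show that the occupation times along a branch are the values of a diffusion at the points of the natural scale. We then find the order of the probability that $T$ is not covered. Finally, we use the scaling of the diffusion to find its exact asymptotics.

### 2.1. The representation by Brownian local time

Let $Z$ be the diffusion on $[0,\infty)$ with generator $y\,d^2/dy^2$, absorbed at $0$. Thus $2Z$ is a squared Bessel process of dimension zero. Its semigroup $P_t$ is determined by
$$E_x\big[e^{-aZ(t)}\big]=\exp\Big(-\frac{ax}{1+at}\Big),\qquad a\ge0;\tag{6}$$
see Revuz and Yor (1999), Chapter XI. In particular, $Z$ is a martingale with variance $2xt$, and $Z(t)=0$ with probability $e^{-x/t}$. If $Z$ starts at $Ry$, then $Z(R\,\cdot)/R$ is a copy of $Z$ started at $y$.

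**Lemma 1.** (1) *If $Z(0)=x$ and $b,t>0$, then $\sqrt{Z(t)}\le\sqrt x-b$ with probability at most $e^{-b^2/t}$.*

(2) *For bounded Borel $f$ on $[0,\infty)$ and $\varphi\in C_c^\infty(0,\infty)$,*
$$\int\varphi(y)\big(P_tf(y)-f(y)\big)\frac{dy}y=\int_0^t\!\!\int\varphi''(y)P_rf(y)\,dy\,dr.$$

*Proof.* For $0<z<x$, the probability that $Z(t)\le z$ is at most $\exp(az-ax/(1+at))$. The choice $1+at=\sqrt{x/z}$ gives $\exp(-(\sqrt x-\sqrt z)^2/t)$. This bound also holds for $z=0$, and (1) follows.

For $f(y)=e^{-ay}$, formula (6) gives $\partial_tP_tf=y\,\partial_y^2P_tf$, so (2) follows by integration by parts. Both sides of (2) are integrals of $f$ against finite signed measures. These have the same Laplace transform and hence coincide. ∎

For the rest of this subsection, we fix a finite tree and its environment. The *natural scale* $S(v)$ is the sum of $\lambda_e^{-1}$ over the edges between $\rho$ and $v$. Define
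$$\Gamma(t,v):=\int_0^t\mathbf 1\{X(r)=v\}\,dr,\qquad\tau(x):=\inf\{t:\Gamma(t,\rho)>x\},\qquad\ell_x(v):=\Gamma(\tau(x),v).$$
Then $\ell_0\equiv0$, and for $x>0$ we have almost surely
$$\{\Lambda\le x\}=\{\ell_x(v)>0\text{ for all }v\}.\tag{7}$$

**Proposition 1.** *Along any path $\rho=v_0,\dots,v_k$ leading away from the root, $(\ell_x(v_j))_j$ has the law of $(Z(S(v_j)))_j$ with $Z(0)=x$. Moreover, $\ell_x$ is a Markov chain indexed by the tree: its value at a child is obtained from its value at the parent by the kernel $P_{1/\lambda_e}$, where $e$ is the edge between them, independently for different edges.*

*Proof.* Every excursion of $X$ away from the path ends at the vertex where it began. Deleting these excursions therefore leaves a birth–death process with the same rates and the same occupation times on the path. By FS, the vector $(\ell_x(v_j))_j$ has the law of $(L(\zeta,S(v_j)))_j$, where $\zeta$ is the time at which $L(\cdot,0)$ passes $x$. By the second Ray–Knight theorem (Revuz and Yor (1999), Chapter XI), $y\mapsto L(\zeta,y)$ is a copy of $Z$ on $[0,S(v_k)]$ started at $x$. This proves the first statement.

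For the second, construct $X$ from independent Poisson clocks on the oriented edges, where the clock of $(w,v)$ runs only while $X$ is at $w$. Let $v$ be a child of $w$. At time $\tau(x)$ the walk is at the root. So the edge has been crossed equally often in both directions, and the last departure from $v$, if any, was toward $w$. Hence $\ell_x(v)$ is the time of the $N$th ring of the clock of $(v,w)$, where $N$ is the number of rings of the clock of $(w,v)$ in $[0,\ell_x(w)]$. It is zero if $N=0$.

Thus $\ell_x(v)$ is the image of $\ell_x(w)$ under a random map which depends only on the two clocks of this edge. These maps are independent, and the first statement with $k=1$ identifies their kernels. ∎

**Lemma 2.** *For a fixed finite tree and environment, $E[\mathcal C^+]=2\big(\sum_e\lambda_e\big)E[\Lambda]$.*

*Proof.* We may assume that the tree has an edge. Let $\lambda_\rho$ be the total jump rate at the root. The excursions from $\rho$ are i.i.d., and each has on average $2\sum_e\lambda_e/\lambda_\rho$ steps. The number $N$ of excursions needed to cover the tree is an integrable stopping time, and $\mathcal C^+$ is the total number of steps in the first $N$ excursions. Wald's identity gives $E[\mathcal C^+]=2E[N]\sum_e\lambda_e/\lambda_\rho$. The variable $\Lambda$ is the sum of the first $N$ holding times at $\rho$, which are independent of the excursions. Hence $E[\Lambda]=E[N]/\lambda_\rho$. ∎

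### 2.2. A chaining lemma

Chaining was applied to cover times by Barlow *et al.* (2011) and Ding, Lee and Peres (2012). We need a version for $\Lambda$. For a finite tree, put
$$A_{-1}:=|T|,\qquad A_j:=2^{-j}\operatorname{card}\{v:H(T^v)\ge2^j\}\quad(j\ge0).$$

**Lemma 3.** *Fix an integer $J\ge0$, a finite tree of height less than $2^J$, and its environment. For all positive $a_{-1},\dots,a_{J-1}$,*
$$P\Big(\sqrt\Lambda>\sum_{j=-1}^{J-1}\big(K2^{j+2}a_j\big)^{1/2}\Big)\le\sum_{j=-1}^{J-1}A_je^{-a_j}.$$

*Proof.* Let $D_{-1}$ be the set of all vertices. For $j\ge0$, sort the vertices with $H(T^v)\ge2^j$ into $2^j$ classes according to their depth modulo $2^j$. Let $D_j$ consist of the root and a smallest class, which may be empty. Then $D_j\setminus\{\rho\}$ has at most $A_j$ elements, and $D_J=\{\rho\}$.

Every $v\in D_j\setminus\{\rho\}$ has an ancestor $v'\in D_{j+1}$ within graph distance $2^{j+2}$. If $v$ has depth less than $2^{j+2}$, we take the root. Otherwise, consider the ancestors at distances $2^{j+1},\dots,2^{j+2}-1$. Their subtrees have height at least $2^{j+1}$, and their depths run through all residues modulo $2^{j+1}$. So one of them lies in $D_{j+1}$.

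Put $b_j:=(K2^{j+2}a_j)^{1/2}$ and $x:=(\sum_jb_j)^2$. Since $S(v)-S(v')\le K2^{j+2}$, Proposition 1 and Lemma 1(1) give
$$P\big(\sqrt{\ell_x(v)}\le\sqrt{\ell_x(v')}-b_j\big)\le e^{-a_j}.$$
Suppose that none of these events occurs. Following the chosen ancestors from any $v\ne\rho$ to the root, we find $\sqrt{\ell_x(v)}>\sqrt x-\sum_jb_j=0$. The lemma follows from (7) and a union bound. ∎

**Lemma 4.** *For $x\ge1$, we have $c/x\le\mathbb P(\Lambda(T)>x)\le C/x$.*

*Proof.* If $H(T)\ge x$, then some vertex has $S(v)\ge x/K$. For this vertex, $\ell_x(v)=0$ with probability $e^{-x/S(v)}\ge e^{-K}$. Together with (4), this gives the lower bound.

The expected number of vertices of depth less than $2^J$ is $2^J$. By the branching property and (4), we therefore have $\mathbb E[A_j;H(T)<2^J]\le C2^J4^{-j}$ for $j\ge-1$. Lemma 3 with $a_j=2(J-j)$ now yields
$$\mathbb P(\Lambda(T)>C2^J)\le\mathbb P(H(T)\ge2^J)+C2^{-J}\sum_{j<J}(4e^{-2})^{J-j}\le C2^{-J}.$$
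This gives the upper bound. ∎

### 2.3. The convergence of the covering probabilities

For $s\in(0,1]$ and $x\ge0$, define
$$u_s(x):=1-\mathbb E\big[s^{|T|};\ \ell_x(v)>0\text{ for all }v\in T\big],\qquad u_s(\infty):=1-\mathbb E\big[s^{|T|}\big].$$
The function $u_s$ is non-increasing, and $u_s(0)=1$. For $x>0$, (7) gives
$$u_s(x)=u_s(\infty)+\mathbb E\big[s^{|T|};\Lambda(T)>x\big],\tag{8}$$
and consequently
$$\max\{u_1(x),u_s(\infty)\}\le u_s(x)\le u_1(x)+u_s(\infty).\tag{9}$$

Let $Qf:=\mathbb E[P_{1/\lambda}f]$. Splitting the tree at the root and using Proposition 1, we get $1-u_s(x)=sG(1-Qu_s(x))$ for $x>0$. Put $\psi(q):=G(1-q)-1+q$, so that $\psi(q)\sim\sigma^2q^2/2$ as $q\downarrow0$. The recursion then reads
$$Qu_s-u_s=\psi(Qu_s)-(s^{-1}-1)(1-u_s)\qquad\text{on }(0,\infty).\tag{10}$$

Fix $\theta\ge0$, and for large $R$ put
$$s:=\exp\big(-\theta/(\sigma R)^2\big),\qquad f_R(y):=\sigma^2R\,u_s(Ry).$$
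The identity $\mathbb E[s^{|T|}]=sG(\mathbb E[s^{|T|}])$ says that $\psi(u_s(\infty))=(s^{-1}-1)(1-u_s(\infty))$. Since $u_s(\infty)\to0$, it follows that
$$\sigma^2R\,u_s(\infty)\longrightarrow\sqrt{2\theta}\qquad\text{as }R\to\infty.\tag{11}$$

**Lemma 5.** *Every sequence $R\to\infty$ has a subsequence along which $f_R$ converges pointwise on $(0,\infty)$ to a $C^2$ function $U$ with $yU''=U^2/2-\theta$.*

*Proof.* By Lemma 4, (9) and (11), the monotone functions $f_R$ are bounded on compact subsets of $(0,\infty)$, uniformly in large $R$. By Helly's theorem, a subsequence converges to a non-increasing function $U$ at all continuity points of $U$.

Let $0<\delta<y$ and $t\le K/R$. Monotonicity, Chebyshev's inequality, Lemma 1(1) and the bound $f_R\le\sigma^2R$ give
$$\Big(1-\frac{2Ky}{R\delta^2}\Big)f_R(y+\delta)\le P_tf_R(y)\le f_R(y-\delta)+\sigma^2R\,e^{-R(\sqrt y-\sqrt{y-\delta})^2/K}.\tag{12}$$
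Hence $P_tf_R$ is bounded on compact subsets of $(0,\infty)$, uniformly in large $R$ and in $t\le K/R$. It converges to $U$ at each continuity point, uniformly in $t\le K/R$. The same holds for $\bar f_R:=\mathbb E[P_{1/(\lambda R)}f_R]$.

By the scaling of $Z$, we have $\bar f_R(y)=\sigma^2R\,Qu_s(Ry)$. Multiplying (10) by $\sigma^2R^2$ therefore gives
$$R(\bar f_R-f_R)=\sigma^2R^2\,\psi\Big(\frac{\bar f_R}{\sigma^2R}\Big)-\sigma^2R^2(s^{-1}-1)\Big(1-\frac{f_R}{\sigma^2R}\Big).$$
The right-hand side converges to $U^2/2-\theta$ almost everywhere and locally boundedly. On the other hand, for $\varphi\in C_c^\infty(0,\infty)$, Lemma 1(2) and $\mathbb E[\lambda^{-1}]=1$ imply
$$\int\varphi\,R(\bar f_R-f_R)\frac{dy}y=\mathbb E\Big[R\int_0^{1/(\lambda R)}\!\!\int\varphi''\,P_tf_R\,dy\,dt\Big]\longrightarrow\int\varphi''\,U\,dy.$$
Thus $U''=(U^2/2-\theta)/y$ in the sense of distributions. The right-hand side is locally bounded, so $U$ agrees almost everywhere with a $C^1$ function. Being monotone, it agrees with this function everywhere. The equation then shows that $U$ is $C^2$. ∎

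**Proposition 2.** *For every $\theta\ge0$, problem (1) has exactly one solution $U_\theta$, and $f_R\to U_\theta$ pointwise on $(0,\infty)$. In particular,*
$$\mathbb P(\Lambda(T)>x)\sim\frac4{\sigma^2x}\qquad\text{as }x\to\infty.$$

*Proof.* Let $U$ be a limit as in Lemma 5, and suppose first that $\theta=0$. By Lemma 4, the function $w(t):=e^tU(e^t)$ is bounded and bounded away from zero on $\mathbb R$. The equation for $U$ becomes
$$w''-3w'=\tfrac12w(w-4).$$
For $\varepsilon>0$, let $t_\varepsilon$ maximize $w(t)-\varepsilon\sqrt{1+t^2}$. At this point $|w'|\le\varepsilon$ and $w''\le\varepsilon$, so that $w(w-4)\le8\varepsilon$. Moreover, $w(t_\varepsilon)\to\sup w$ as $\varepsilon\to0$. Hence $\sup w\le4$. Minimizing $w(t)+\varepsilon\sqrt{1+t^2}$ shows in the same way that $(\inf w)(\inf w-4)\ge0$. Since $\inf w>0$, we conclude that $w\equiv4$. All subsequential limits therefore equal $4/y$. This settles the case $\theta=0$ and proves the tail asymptotics.

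Now let $\theta>0$. By the first case, (9) and (11), every subsequential limit solves (1). It remains to prove uniqueness. If $U$ and $\tilde U$ solve (1), then $U/\tilde U$ tends to one at $0$ and at $\infty$. Suppose that $m:=\sup U/\tilde U>1$. Then $U-m\tilde U$ attains its maximum value $0$ at some $y>0$, and there
$$0\ge y(U-m\tilde U)''=\tfrac12(m^2-m)\tilde U^2+(m-1)\theta>0.$$
This contradiction gives $U\le\tilde U$. By symmetry, $U=\tilde U$. ∎

**Corollary 2.** *For every $y>0$, the measures*
$$\mu_{R,y}:=\sigma^2R\sum_mp_m\,\mathbb P(\Lambda(T_m)>Ry)\,\delta_{m/(\sigma R)^2}$$
*converge weakly on $[0,\infty)$, as $R\to\infty$, to a finite measure $\mu_y$ with Laplace transform $U_\theta(y)-\sqrt{2\theta}$. The measure $\mu_y$ has no atoms in $(0,\infty)$.*

*Proof.* By (8), the Laplace transform of $\mu_{R,y}$ at $\theta\ge0$ is $f_R(y)-\sigma^2Ru_s(\infty)$. By Proposition 2 and (11), it converges to $U_\theta(y)-\sqrt{2\theta}$. The bounds in (1) show that this limit is continuous at $\theta=0$, which gives weak convergence. By (3), the restriction of $\mu_y$ to $(0,\infty)$ is dominated by $(2\pi t^3)^{-1/2}dt$. ∎

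## 3. The convergence in distribution

Corollary 2 controls the law of $\Lambda(T_m)$ only after averaging over $m$. We now remove this average. If $T_n$ is cut a little above the root, one subtree contains nearly all vertices, and this subtree decides whether $T_n$ is covered. Its size is random and satisfies a local limit theorem, so the tree $T_n$ itself supplies the averaging.

Let $\hat T_h$ be the following tree with a distinguished path $\rho=v_0,\dots,v_h$. The vertices $v_0,\dots,v_{h-1}$ have independent size-biased numbers of children, equal to $k$ with probability $k\,\mathbb P(\xi=k)$. A uniformly chosen child continues the path. The other children are roots of independent copies of $T$, which we call *side trees*. The vertex $v_h$ is a leaf. The expected number of side trees is $h\sigma^2$.

The size-biasing formula (see Lyons, Pemantle and Peres (1995)) states that, for $\Phi\ge0$,
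$$\mathbb E\sum_{v\text{ at depth }h}\Phi(T\text{ without the descendants of }v,\ v,\ T^v)=\mathbb E\,\Phi(\hat T_h,v_h,T'),\tag{13}$$
where $T'$ is an independent copy of $T$. On both sides, the edges may carry the i.i.d. environment.

In this section, we fix $\varepsilon>0$ and put $R:=\sqrt n/\sigma$ and $h:=\lfloor\varepsilon R\rfloor$. Let $\mathcal E$ be the event that $T_n$ has a vertex at depth $h$ whose subtree has more than $n/2$ vertices. Such a vertex is unique, and we call it $v$. Define
$$q_{n,m}:=\mathbb P(\mathcal E,\ |T_n^v|=m),\qquad F_n(y):=\sum_{n/2<m\le n}q_{n,m}\,\mathbb P(\Lambda(T_m)>Ry).$$

**Lemma 6.** *For every $y>0$, the sequence $F_n(y)$ converges. Moreover, $\lim_{\varepsilon\to0}\lim_{n\to\infty}\mathbb P(\mathcal E)=1$.*

*Proof.* Put $Y_h:=|\hat T_h|-1$. By (13),
$$q_{n,m}=\frac{p_m}{p_n}\,\mathbb P(Y_h=n-m),\qquad m>n/2.$$
The variable $Y_h$ is a sum of $h$ i.i.d. terms with generating function $sG'(1-u_s(\infty))$. We have $G'(1-q)=1-\sigma^2q+o(q)$. Hence (11), with $h$ in place of $R$, gives
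$$\mathbb E\big[e^{-\theta Y_h/(\sigma h)^2}\big]\longrightarrow e^{-\sqrt{2\theta}}\qquad\text{as }h\to\infty.$$
Consequently, $Y_h/n$ converges to the stable law with density
$$g_\varepsilon(t):=\varepsilon(2\pi t^3)^{-1/2}e^{-\varepsilon^2/(2t)}\,\mathbf 1\{t>0\}.$$

Each term of $Y_h$ is a multiple of $d$, and by (3) it takes every large multiple of $d$ with positive probability. Its maximal span is therefore $d$. The local limit theorem for lattice variables attracted to a stable law (Gnedenko and Kolmogorov (1954), Section 50) gives
$$\sup_{j\in d\mathbb Z}\Big|\frac nd\,\mathbb P(Y_h=j)-g_\varepsilon(j/n)\Big|\longrightarrow0.$$
Together with (3) and Corollary 2, this shows that
$$F_n(y)\longrightarrow\sqrt{2\pi}\int_{1/2}^1g_\varepsilon(1-t)\,\mu_y(dt),\qquad\mathbb P(\mathcal E)\longrightarrow\int_{1/2}^1t^{-3/2}g_\varepsilon(1-t)\,dt.$$
The last integral tends to one as $\varepsilon\to0$. ∎

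**Proposition 3.** *The variables $\sigma\Lambda(T_n)/\sqrt n$ converge in distribution on $[0,\infty]$.*

*Proof.* Fix $0<\delta<y$ and consider $\ell:=\ell_{Ry}$ on $T_n$. Let $\mathcal B\subset\mathcal E$ be the event that $|\ell(w)-Ry|\le R\delta$ for all $w$ on the path from $\rho$ to $v$. Since $S(v)\le Kh$, Proposition 1 and the maximal inequality for the martingale $Z$ give
$$\mathbb P(\mathcal E\setminus\mathcal B)\le\frac{2Ry\,Kh}{(R\delta)^2}\le\frac{2Ky\varepsilon}{\delta^2}.$$

Let $\mathcal S\subset\mathcal B$ be the event that, in addition, $\ell$ vanishes at some vertex outside $T_n^v$. By Proposition 1, the law of $\ell$ on the path and on the side trees does not depend on the subtree at $v$. In $\hat T_h$, a side tree attached to a vertex with occupation time $z$ contains a zero of $\ell$ with probability $Qu_1(z)$. Formula (13) and a union bound therefore give
$$\mathbb P(\mathcal S)\le\max_{n/2<m\le n}\frac{p_m}{p_n}\cdot h\sigma^2\sup_{|z-y|\le\delta}Qu_1(Rz).$$
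By (3) and (12) with $\theta=0$, this is at most $C(y,\delta)\,\varepsilon$ for large $n$.

On $\mathcal B\setminus\mathcal S$, we have $\Lambda(T_n)>Ry$ if and only if $\ell$ has a zero in $T_n^v$. Condition on $\mathcal E$, on $|T_n^v|=m$, and on the values of $\ell$ along the path. The subtree $T_n^v$ is then a copy of $T_m$ with an i.i.d. environment. If $\ell(v)=z>0$, it contains a zero with probability $\mathbb P(\Lambda(T_m)>z)$, by Proposition 1 and (7). On $\mathcal B$ we have $|z-Ry|\le R\delta$. Hence
$$F_n(y+\delta)-\eta_n\le\mathbb P(\Lambda(T_n)>Ry)\le F_n(y-\delta)+\eta_n,$$
where $\eta_n:=\mathbb P(\mathcal E^c)+\mathbb P(\mathcal E\setminus\mathcal B)+\mathbb P(\mathcal S)$. By the estimates above and Lemma 6, $\limsup_n\eta_n\to0$ as $\varepsilon\to0$.

Given $0<y<y'$, choose $\delta<y$ with $y+\delta\le y'-\delta$. We apply the lower bound at $y$ and the upper bound at $y'$. Since $F_n$ is non-increasing and converges pointwise, letting $n\to\infty$ and then $\varepsilon\to0$ gives
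$$\limsup_n\mathbb P(\Lambda(T_n)>Ry')\le\liminf_n\mathbb P(\Lambda(T_n)>Ry).$$
All subsequential limits of $\Lambda(T_n)/R$ on the compact space $[0,\infty]$ therefore have the same law. ∎

## 4. The uniform integrability

It remains to bound the moments of $\Lambda(T_n)/\sqrt n$. The theorems then follow from Corollary 2 and Proposition 3. Only the logarithms of the numbers $A_j$ will enter the bound, so a first moment estimate for $A_j$ controls all moments of $\Lambda$. This is why finite variance suffices.

**Lemma 7.** *For the tree $T_n$ and all $j\ge-1$, we have $\mathbb E[A_j]\le C(n4^{-j}+\sqrt n\,2^{-j})$.*

*Proof.* The case $j=-1$ is trivial. Let $j\ge0$, and let $\mathbf t$ be a plane tree with $m\le n$ vertices. By the cycle lemma, the depth-first offspring sequence of $T_n$ is a cyclic shift of $n$ independent copies of $\xi$ conditioned to have sum $n-1$. The vertices with $T_n^v=\mathbf t$ correspond to the cyclic occurrences of the offspring sequence of $\mathbf t$ (see Janson (2016)). By (3), their expected number is
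$$n\,\mathbb P(T=\mathbf t)\,\frac{\mathbb P(W_{n-m}=n-m)}{\mathbb P(W_n=n-1)}\le Cn\,\mathbb P(T=\mathbf t)\sqrt{\frac n{n-m+1}}.$$
We sum over all $\mathbf t$ of height at least $2^j$. By (4), the trees with $m\le n/2$ contribute at most $Cn2^{-j}$. By (3), the others contribute at most $C\sum_{m\le n}(n-m+1)^{-1/2}\le C\sqrt n$. Dividing by $2^j$ completes the proof. ∎

**Proposition 4.** *For every $p\ge1$, the sequences $\Lambda(T_n)/\sqrt n$ and $\mathcal C^+(T_n)/n^{3/2}$ are bounded in $L^p$.*

*Proof.* Constants may now depend on $p$. Let $n\ge2$, and condition first on the tree and the environment. Write $H:=H(T_n)$ and choose $J$ with $2^{J-1}\le H<2^J$. Put
$$M:=\sum_{j\ge-1}2^{j/2}\sqrt{\log(1+A_j)}.$$
For $t\ge0$, Lemma 3 with $a_j=\log(1+A_j)+J-j+t$ gives
$$P\Big(\sqrt\Lambda>C\big(M+\sqrt H(1+\sqrt t)\big)\Big)\le e^{-t}.$$
It follows that $\|\Lambda(T_n)\|_p\le C(\|M\|_{2p}^2+\|H\|_p)$. By (5), $\|H\|_p\le C\sqrt n$.

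By Markov's inequality, $\log(1+A_j)$ exceeds $\log(1+\mathbb E[A_j])+t$ with probability at most $e^{-t}$. For $2^j\le\sqrt n$, Lemma 7 therefore gives
$$\|\log(1+A_j)\|_p\le C+\log(n4^{-j}).$$
For $2^j>\sqrt n$, it gives $\|\log(1+A_j)\|_{2p}\le C$. In this range, $A_j=0$ unless $H\ge2^j$. So the Cauchy–Schwarz inequality and (5) yield
$$\|\log(1+A_j)\|_p\le Ce^{-c4^j/n}.$$
Summing over both ranges, we obtain
$$\|M\|_{2p}\le\sum_{j\ge-1}2^{j/2}\,\|\log(1+A_j)\|_p^{1/2}\le Cn^{1/4}.$$
This proves the first assertion.

For the second, fix the tree and the environment again, and put $\kappa:=E[\mathcal C^+]$. From any vertex, the mean number of steps needed to reach $\rho$ is at most $\kappa$, since a covering tour contains such a passage. So, from any starting point, the walk reaches $\rho$, covers the tree and returns in at most $2\kappa$ steps on average. By Markov's inequality and the Markov property, $P(\mathcal C^+>k\lceil4\kappa\rceil)\le2^{-k}$ for all $k\ge1$. With Lemma 2 and Jensen's inequality, this gives
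$$E[(\mathcal C^+)^p]\le C\kappa^p\le Cn^pE[\Lambda^p].$$
Averaging over the tree and the environment proves the second assertion. ∎

*Proof of Theorem 2.* By Propositions 3 and 4, the variables $\sigma\Lambda(T_n)/\sqrt n$ converge in distribution and with all moments to a finite variable $\Lambda_*$.

Write the Laplace transform of $\mu_{R,y}$ as a Riemann sum in the variable $t=m/(\sigma R)^2$, with mesh $d/(\sigma R)^2$. We have
$$\mathbb P(\Lambda(T_m)>Ry)=\mathbb P\big(\sigma\Lambda(T_m)/\sqrt m>y/\sqrt t\,\big).$$
By (3), the integrand converges for almost every $t$ to the integrand in (2). By (3) and Proposition 4 with $p=2$, it is bounded by the decreasing integrable function $Ct^{-3/2}\min\{1,t/y^2\}$. Dominated convergence and Corollary 2 now give (2). This identity determines the law of $\Lambda_*$, by the uniqueness of Laplace transforms.

Finally, take $\theta=0$ in (2). Fubini's theorem gives
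$$\frac4y=\mathbb E\int_{y^2/\Lambda_*^2}^\infty\frac{dt}{\sqrt{2\pi t^3}}=\frac{2\,\mathbb E[\Lambda_*]}{\sqrt{2\pi}\,y}.$$
Hence $\mathbb E[\Lambda_*]=2\sqrt{2\pi}$. ∎

*Proof of Theorem 1.* By Lemma 2,
$$\frac{\mathbb E[\mathcal C^+(T_n)]}{n^{3/2}}=2\,\mathbb E\Big[\frac{\sum_e\lambda_e}n\cdot\frac{\Lambda(T_n)}{\sqrt n}\Big].$$
The first factor converges to $\mathbb E[\lambda]$ in $L^2$. By Theorem 2, the second factor is bounded in $L^2$ and its mean converges to $2\sqrt{2\pi}/\sigma$. The limit is therefore $4\sqrt{2\pi}\,\mathbb E[\lambda]/\sigma$. ∎

*Proof of Corollary 1.* Since $\mathcal C\le\mathcal C^+$, Proposition 4 shows that every power of the two rescaled times is uniformly integrable. ACMM1 then gives the convergence of the moments, and Theorem 1 gives the value of $\mathbb E[\tau^+_{\rm cov}]$. ∎
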